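\documentclass[11pt,reqno]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}
\usepackage[T1]{fontenc}
\usepackage[linesnumbered,ruled,vlined]{algorithm2e}
\usepackage[colorlinks=false]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Confine}{\textsc{Confine}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\nnz}{nnz}

\title{Discrepancy Minimization via a Doubly Confined Walk}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We consider online vector balancing against an oblivious adversary, with bounds on both the Euclidean norm and the largest entry of each vector. We analyze a linear time random walk whose stationary measure is not a product measure, and we prove a new lower bound. Together these show that the optimal online discrepancy of $t\ge n\ge 2$ vectors in $[-1,1]^n$ is $\Theta(\sqrt n+\sqrt{\log t\cdot\log n})$, the sharp answer to a question of Bansal, Jiang, Singla, and Sinha. For $s$-sparse vectors we obtain $O(\sqrt s+\sqrt{\log t}\cdot\log s)$ in every dimension, and the optimal $\Theta(\sqrt s+\sqrt{\log t\cdot\log s})$ in moderate dimension. We also show that discrepancy $O(\sqrt s)$ requires $s=\Omega(\log t\cdot\log\log t)$, even for set systems.
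\end{abstract}

\maketitle

\section{Introduction}

In the \emph{vector balancing problem} one attaches signs $\eps_1,\dots,\eps_t\in\{-1,1\}$ to vectors $v_1,\dots,v_t\in\R^n$, aiming to make the signed sum small in $\ell_\infty$. When all of the vectors are available at once, the two central cases are now understood. Spencer \cite{Spe85} proved that $n$ vectors in $[-1,1]^n$ have a signed sum of norm $O(\sqrt n)$. Guo, Fang, and Lu \cite{GFL26} recently proved the Koml\'os conjecture, which gives $O(1)$ for any number of vectors in the Euclidean unit ball. It follows that $s$-sparse vectors in $[-1,1]^n$ admit the bound $O(\sqrt s)$ predicted by Beck and Fiala. This paper asks how much is lost when the signs are chosen online.

\subsection{Online algorithms.}
In the online problem, which goes back to Spencer \cite{Spe77}, the sign $\eps_i$ must be fixed before $v_{i+1}$ is shown. The \emph{discrepancy} is then $\max_{i\le t}\|w_i\|_\infty$, where $w_i=\eps_1v_1+\dots+\eps_iv_i$. Our adversary is \emph{oblivious}: it commits to the whole sequence before the algorithm draws its random bits.

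For vectors with $\|v_i\|_2\le1$, the self-balancing walk of Alweiss, Liu, and Sawhney \cite{ALS21} has discrepancy $O(\log(nt/\delta))$ with probability $1-\delta$. Kulkarni, Reis, and Rothvoss \cite{KRR24} improved this to $O(\sqrt{\log(t/\delta)})$ and proved a lower bound of $\Omega(\sqrt{\log t})$ in the plane. Aden-Ali \cite{Ade26} attained their bound in linear time.

The vectors in that lower bound have entries of constant size. Normalized dense vectors and normalized set systems have small entries, so it is natural to add a parameter $\alpha\in(0,1]$ and assume that
\begin{equation}\label{eq:input}
\|v_i\|_2\le1\quad\text{and}\quad\|v_i\|_\infty\le\alpha\qquad\text{for all }i\in[t].
\end{equation}
The case $\alpha=1$ is the setting of \cite{ALS21}. For normalized sparse vectors, Altschuler and Tikhomirov \cite{AT26a} obtained constant discrepancy once $\alpha^{-2}\ge C_\eta\log t\,(\log\log t)^{2+\eta}$, for any fixed $\eta>0$. Hmadi \cite{Hma26} removed the $\eta$ and allowed all inputs satisfying \eqref{eq:input} (we follow the account of this result in \cite{Wen26}). After rescaling, the best upper bound known to us is therefore
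\begin{equation}\label{eq:previous}
O\left(\min\left\{\sqrt{\log t},\ 1+\alpha\sqrt{\log t}\cdot\log\log t\right\}\right),
\end{equation}
while \cite{KRR24} gives the lower bound $\Omega(\alpha\sqrt{\log t})$. We improve both. In a range of dimensions that includes all $\alpha^{-2}\le n\le\mathrm{poly}(1/\alpha)$, we show that the truth for $t\ge\alpha^{-2}$ is $\Theta(1+\alpha\sqrt{\log t\cdot\log(2/\alpha)})$.

\subsection{Algorithm motivation and description.}
Consider a Metropolis walk which at time $i$ moves by $v_i$, $0$, or $-v_i$, and which preserves a density proportional to $e^{-\Phi}$. If it starts in equilibrium, then its displacement is always a difference of two samples from that density. Three such walks can be coupled so that their steps add up to $\pm v_i$, provided that $\Phi$ is not too curved in the direction $v_i$ at their current positions. This scheme comes from \cite{Ade26,AT26a} and is written out as Algorithm~\ref{algo:confine}. Our contribution to it is the choice of $\Phi$.

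We confine the walk twice. A separable term keeps it in a cube with probability $1/2$. A second term, the squared $\ell_p$-distance to that cube, makes long excursions extremely unlikely. Given $\alpha\in(0,1]$ and a failure probability $\delta\in(0,1/2)$, put
\begin{equation}\label{eq:params}
k=\log(18t/\delta),\qquad \tau=\alpha^2k,\qquad a=\max(1,\tau),\qquad \omega=\min(1,\sqrt\tau),\qquad \sigma=150\sqrt a.
\end{equation}
Define $g(z)=f(z)+f(-z)$, where
\[
f(z)=\begin{cases}(1-z)^{-2}&\text{if }z\le1-\omega,\\ \omega^{-2}e^{2(z-1+\omega)/\omega}&\text{if }z\ge1-\omega.\end{cases}
\]
With $p=2+2\log(1/\alpha)$ and $A=\sigma+75\sqrt\tau\,\log(5+a^{-1}\log(2n))$, the potential is
\begin{equation}\label{eq:potential}
\Phi(x)=a\sum_{j=1}^n g\big(x(j)/\sigma\big)+\frac{\dist_p\big(x,[-A,A]^n\big)^2}{4e^2p\alpha^2}.
\end{equation}

\begin{algorithm}[ht]
\caption{$\Confine(v_1,\dots,v_t,\Phi)$}\label{algo:confine}
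Sample $x^1_0,x^2_0,x^3_0$ independently from the density proportional to $e^{-\Phi}$.\\
\For{$1\le i\le t$}{
$\rho_r^{\pm}\leftarrow\frac13\min\big\{1,\exp\big(\Phi(x^r_{i-1})-\Phi(x^r_{i-1}\pm v_i)\big)\big\}$ for $r=1,2,3$.\\
\eIf{$\rho_r^++\rho_r^-\ge1/3$ for all $r$}{
Sample $(\eta_1,\eta_2,\eta_3)$ as in Lemma~\ref{lem:coupling}, and output $\eps_i\leftarrow\eta_1+\eta_2+\eta_3$.
}{
Sample $\eta_r\in\{-1,0,1\}$ independently with $\Pr[\eta_r=\pm1]=\rho_r^\pm$.\\
Output $\eps_i\leftarrow1$, and call step $i$ \emph{bad}.
}
$x_i^r\leftarrow x^r_{i-1}+\eta_rv_i$ for $r=1,2,3$.
}
\end{algorithm}

\begin{theorem}\label{thm:main}
Let $v_1,\dots,v_t\in\R^n$ satisfy \eqref{eq:input}. With probability at least $1-\delta$, Algorithm~\ref{algo:confine} with the potential \eqref{eq:potential} maintains
\begin{equation}\label{eq:main}
\|w_i\|_\infty=O\Big(1+\alpha\sqrt{\log(t/\delta)}\,\big(\sqrt{\log(2/\alpha)}+\Lambda\big)\Big),\qquad
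\Lambda=\log\Big(2+\frac{\log n}{1+\alpha^2k}\Big),
\end{equation}
for all $i\in[t]$. Its expected running time is $O(n+t+\sum_i\nnz(v_i))$. An online preprocessing step replaces $n$ by $\min(n,t^2)$ in $\Lambda$, and so gives in every dimension
\begin{equation}\label{eq:dimfree}
\|w_i\|_\infty=O\Big(1+\alpha\sqrt{\log(t/\delta)}\cdot\log(2/\alpha)\Big).
\end{equation}
\end{theorem}

The bound \eqref{eq:dimfree} is never worse than \eqref{eq:previous}, and at $\alpha=1$ it recovers the bound of \cite{KRR24,Ade26}. The next theorem shows that \eqref{eq:main} is optimal, for $\delta\ge1/\mathrm{poly}(t)$, whenever $\Lambda=O(\sqrt{\log(2/\alpha)})$.

\begin{theorem}\label{thm:lower}
Let $n,t\ge\max(2,\alpha^{-2})$. For every online algorithm there is a sequence satisfying \eqref{eq:input} on which, with probability at least $1-\exp(-t^{1/3})$,
\[
\max_{i\le t}\|w_i\|_\infty=\Omega\Big(1+\alpha\sqrt{\log t\cdot\log(2/\alpha)}\Big).
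\]
\end{theorem}

We have not been able to remove the term $\Lambda$. In very high dimension our two bounds can differ by a factor of order $\sqrt{\log(2/\alpha)}$, and we leave open whether Theorem~\ref{thm:lower} is sharp there.

\subsection{Consequences of Theorems~\ref{thm:main} and~\ref{thm:lower}.}
Bansal, Jiang, Singla, and Sinha \cite[Questions 4 and 5]{BJSS20} asked about oblivious sequences in $[-1,1]^n$, and about $s$-sparse such sequences. The walk of \cite{ALS21} answered both questions up to logarithmic factors. For the first we can now determine the answer up to a constant.

\begin{theorem}\label{thm:cube}
For all $t\ge n\ge2$, the optimal online discrepancy of $t$ vectors in $[-1,1]^n$ is
\[
\Theta\big(\sqrt n+\sqrt{\log t\cdot\log n}\big).
\]
Moreover, there is an algorithm which does not know $t$ and which, with probability at least $1-\delta$, maintains $\|w_i\|_\infty=O(\sqrt n+\sqrt{\log(i/\delta)\log n})$ for all $i\ge1$.
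\end{theorem}

Thus Spencer's bound $O(\sqrt n)$ can be sustained online for $\exp(\Theta(n/\log n))$ steps and no longer. Previously this horizon was known to lie between $\exp(\Omega(n/\log^2n))$ and $\exp(O(n))$. For the second question we have the following.

\begin{theorem}\label{thm:sparse}
Let $n,t\ge s\ge2$, and consider sequences of $t$ vectors in $[-1,1]^n$, each with at most $s$ nonzero entries.
\begin{enumerate}
\item In every dimension, the optimal online discrepancy is $O(\sqrt s+\sqrt{\log t}\cdot\log s)$.
\item If $\log n\le(1+s^{-1}\log t)\,e^{\sqrt{\log s}}$, then it is $\Theta(\sqrt s+\sqrt{\log t\cdot\log s})$.
\item Let $B\ge1$, let $s$ be sufficiently large in terms of $B$, and let $n\ge2s$. If $t\ge\exp(1200B^2s/\log s)$, then it exceeds $B\sqrt s$, even for vectors in $\{0,1\}^n$.
\end{enumerate}
\end{theorem}

By part (3), the online Beck--Fiala bound $O(\sqrt s)$ requires $s=\Omega(\log t\cdot\log\log t)$. So the doubly logarithmic factor in \cite{AT26a,Hma26} cannot be removed entirely. By part (2), this requirement is the correct threshold when $n\le\exp(\exp(\sqrt{\log s}))$. In unrestricted dimension the threshold remains between $\log t\cdot\log\log t$ and $\log t\cdot(\log\log t)^2$.

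These results are proved in Section~\ref{sec:applications}, where we also determine the optimal online discrepancy of vectors in $[-1,1]^n$ in every $\ell_q$-norm with $q\ge2$.

\subsection{Previous approaches for online discrepancy minimization.}
Liu, Sah, and Sawhney \cite{LSS22} introduced online walks with an exactly stationary Gaussian law, at the price of leaving some vectors unsigned. Smirnov and Vershynin \cite{SV26} gave a related walk that stays in a compact body. Aden-Ali \cite{Ade26} recovered true signs by coupling three Gaussian Metropolis walks, and Altschuler and Tikhomirov \cite{AT26a} applied his coupling to a compactly supported product measure. Lemmas~\ref{lem:coupling} and~\ref{lem:stationary} below are taken from these last two papers. Section~3.1 of \cite{AT26a} explains why their product construction leads to the exponent $2$ on $\log\log t$.

An inverse-square profile with an exponential continuation, like our $f$, has been used for random inputs in \cite{AT26b,Wen26}. Squared $\ell_p$-norms with logarithmic $p$ are standard potentials in online learning \cite{Gen03}. The new step here is to multiply the stationary measure by such an $\ell_p$ penalty.

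Our lower bound joins two older ideas. Spencer \cite{Spe86,Spe94} showed that an \emph{adaptive} adversary forces discrepancy $\Omega(\sqrt{n\log n})$ with $n$ vectors in $[-1,1]^n$, and Lemma~\ref{lem:game} is a version of that result. An oblivious adversary can imitate a short adaptive strategy by guessing the signs, as in \cite{AAN98,BJSS20,KRR24}.

\subsection{Overview of analysis of Algorithm~\ref{algo:confine}.}
To survive $t$ steps, we need both the curvature of $\Phi$ and the position of the walk to be under control except with probability about $e^{-k}$. In a separable potential, the curvatures of all coordinates near the boundary add up. For this reason our one-dimensional potential doubles only once per distance of order $\alpha\sqrt k$ near the boundary. Raising it all the way to $k$ would cost a factor $\log k$, which is the $\log\log t$ in \eqref{eq:previous}.

We rely on it only until it has risen by about $\log n$, which costs the factor $\Lambda$. This already places all $n$ coordinates in the cube with probability $1/2$. The $\ell_p$ penalty vanishes on the cube, so it increases the probability of any event by a factor of at most $2$. Its curvature is bounded everywhere, however many coordinates have left the cube. It reaches the value $k$ at distance $O(\alpha\sqrt{pk})$, which is exactly the order of the lower bound.

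\subsection{Preliminaries and conventions.}
Logarithms are natural unless a base is shown, and all implied constants are absolute. The $j$-th coordinate of $v$ is $v(j)$, and $\nnz(v)$ counts its nonzero coordinates. We write $\dist_p(x,K)=\inf_{y\in K}\|x-y\|_p$. The \emph{optimal online discrepancy} of a class of sequences is the infimum of those $B$ for which some online algorithm has discrepancy at most $B$, with probability at least $1/2$, on every sequence in the class. For running times, vectors are given as lists of nonzero entries, and we charge unit cost for real arithmetic, $\exp$, $\log$, and uniform or Gaussian samples.

\section{Analysis}\label{sec:analysis}

\subsection{Properties of second differences}
The following quantity measures the curvature seen by one step of the walk.

\begin{definition}
For $\Phi:\R^n\to\R$ and $x,v\in\R^n$, let $\Delta_v\Phi(x)=\Phi(x+v)+\Phi(x-v)-2\Phi(x)$.
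\end{definition}

We begin with the coupling used by the algorithm, and include a short proof for completeness.

\begin{lemma}[Aden-Ali \cite{Ade26}]\label{lem:coupling}
Suppose that $\rho_r^\pm\in[0,1/3]$ and $\rho_r^++\rho_r^-\ge1/3$ for $r=1,2,3$. Then one can sample in constant time variables $\eta_1,\eta_2,\eta_3\in\{-1,0,1\}$ with $\Pr[\eta_r=\pm1]=\rho_r^\pm$ and $\eta_1+\eta_2+\eta_3\in\{-1,1\}$.
\end{lemma}
\begin{proof}
The admissible pairs $(\rho^+,\rho^-)$ form a triangle with vertices $(\frac13,0)$, $(0,\frac13)$, and $(\frac13,\frac13)$. Replace each pair independently by a random vertex with the same mean. Then $\eta_r$ should be a uniform entry of a list of length six, whose nonzero entries are $(1,1)$, $(-1,-1)$, or $(1,1,-1,-1)$. Call a list of the last kind \emph{long}, and let $m$ be the number of long lists. It suffices to arrange the lists as the rows of a $3\times6$ array whose columns sum to $\pm1$, and to pick a random column.

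First fill $m$ columns with three nonzero entries that are not all equal. If $m=1$, the long list can supply the sign opposite to that of another row. If $m\ge2$, two long lists supply the first $m$ of the pairs $(1,-1),(-1,1),(1,-1)$, and the remaining list has at least $m$ nonzero entries. Of the $6+2m$ nonzero entries, $6-m$ are now left. Put one in each of the other columns.
\end{proof}

\begin{lemma}[\cite{Ade26,AT26a}]\label{lem:stationary}
Let $\mu$ be a probability density proportional to $e^{-\Phi}$. In Algorithm~\ref{algo:confine}, every $x_i^r$ has density $\mu$. If $\Delta_{v_i}\Phi(x^r_{i-1})\le1$ for $r=1,2,3$, then step $i$ is not bad.
\end{lemma}
\begin{proof}
Write $v=v_i$ and $\rho^\pm(x)=\frac13\min\{1,\mu(x\pm v)/\mu(x)\}$. In both branches of the algorithm, conditionally on the past, $\eta_r=\pm1$ with probability $\rho^\pm(x^r_{i-1})$. This transition preserves $\mu$, because
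\[
\mu(x)\rho^+(x)=\tfrac13\min\{\mu(x),\mu(x+v)\}=\mu(x+v)\rho^-(x+v).
\]
Since $v$ is deterministic, the first claim follows by induction.

For the second, if one of the ratios $\mu(x\pm v)/\mu(x)$ is at least $1$, then $\rho^+(x)+\rho^-(x)\ge1/3$. Otherwise the AM--GM inequality gives $\rho^+(x)+\rho^-(x)\ge\frac23e^{-\Delta_v\Phi(x)/2}\ge\frac23e^{-1/2}>\frac13$.
\end{proof}

Next we show that the squared distance to a convex set has small second differences at every point. We use the uniform smoothness of $\ell_p$ (see \cite{BCL94}): for $2\le p<\infty$ and all $u,v\in\R^n$,
\begin{equation}\label{eq:smooth}
\|u+v\|_p^2+\|u-v\|_p^2\le2\|u\|_p^2+2(p-1)\|v\|_p^2.
\end{equation}

\begin{lemma}\label{lem:penalty}
Let $K\subseteq\R^n$ be nonempty, closed, and convex. For $2\le p<\infty$ and $\beta>0$, put $D(x)=\dist_p(x,K)^2/(4p\beta^2)$. Then $\Delta_vD(x)\le1/2$ for all $x\in\R^n$ and all $v$ with $\|v\|_p\le\beta$.
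\end{lemma}
\begin{proof}
Let $y$ be a point of $K$ nearest to $x$ in $\ell_p$, and let $u=x-y$. Then $\dist_p(x,K)=\|u\|_p$ and $\dist_p(x\pm v,K)\le\|u\pm v\|_p$. By \eqref{eq:smooth}, $\Delta_vD(x)\le2(p-1)\beta^2/(4p\beta^2)\le1/2$.
\end{proof}

\subsection{The separable part of the potential}
Keep the parameters \eqref{eq:params}, and note that $k\ge1$ and $\omega\sqrt a=\sqrt\tau$. Let $Z$ be a real random variable with density proportional to $e^{-ag}$. Let $\nu$ be the law of $\sigma(Z_1,\dots,Z_n)$, where the $Z_j$ are independent copies of $Z$. Thus $\nu$ has density proportional to $e^{-\Phi_0}$, where
\[
\Phi_0(x)=a\sum_{j=1}^ng\big(x(j)/\sigma\big).
\]

The function $f$ is increasing, convex, and continuously differentiable, with $f(0)=1$ and
\begin{equation}\label{eq:logderiv}
\frac{f'(z)}{f(z)}=\frac{2}{\max(1-z,\omega)}.
\end{equation}
We have $f''=6f/(1-z)^2$ for $z<1-\omega$ and $f''=4f/\omega^2$ for $z>1-\omega$. In both ranges $f''\le6f\min(f,\omega^{-2})$. Hence, away from the points $\pm(1-\omega)$,
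\begin{equation}\label{eq:gbounds}
|g'|\le\frac{2g}{\omega}\qquad\text{and}\qquad4\le g''\le6Y,\qquad\text{where }Y:=g\cdot\min(g,\omega^{-2}).
\end{equation}
The lower bound on $g''$ holds because $f(|z|)\ge1$ and $\max(1-|z|,\omega)\le1$. Integrating \eqref{eq:logderiv} gives $f(z)\ge e^{2(z-1)/\omega}$ for $z\ge1$. Since $g\ge1$, it follows that
\begin{equation}\label{eq:position}
|z|\le1+\tfrac\omega2\log g(z)\qquad\text{for all }z\in\R.
\end{equation}

\begin{lemma}\label{lem:tail}
For $y\ge5$ we have $\Pr[g(Z)>y]\le e^{-a(y-5)}$. That is, $g(Z)$ is stochastically dominated by $5+\xi/a$, where $\xi$ is exponential with mean $1$.
\end{lemma}
\begin{proof}
By \eqref{eq:logderiv}, $f(z)\le(1-z)^{-2}$ on $[0,1)$. So $g\le5$ on $[-\frac12,\frac12]$, and $\int e^{-ag}\ge e^{-5a}$. Now let $z\ge0$ and $g(z)\ge5$. As $f(-z)\le1$, we have $f(z)\ge4$, and so $g'(z)=f'(z)-f'(-z)\ge2f(z)-2\ge6$. Substituting $u=g(z)$ on each half-line,
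\[
\int_{\{g>y\}}e^{-ag(z)}\,dz\le\frac26\int_y^\infty e^{-au}\,du\le e^{-ay}.\qedhere
\]
\end{proof}

\begin{corollary}\label{cor:cube}
We have $\nu([-A,A]^n)\ge1/2$.
\end{corollary}
\begin{proof}
Let $y=5+a^{-1}\log(2n)$. By Lemma~\ref{lem:tail} and a union bound, with probability at least $1/2$ we have $g(Z_j)\le y$ for all $j$. In that case \eqref{eq:position} gives $\sigma|Z_j|\le\sigma+\frac12\sigma\omega\log y=A$.
\end{proof}

Unlike the penalty in Lemma~\ref{lem:penalty}, the function $\Phi_0$ has small second differences only at most points. The parameters were chosen so that the exceptional set has measure at most $e^{-k}$.

\begin{lemma}\label{lem:curvature}
If $\|v\|_2\le1$ and $\|v\|_\infty\le\alpha$, then $\Pr_{x\sim\nu}[\Delta_v\Phi_0(x)>1/2]\le e^{-k}$.
\end{lemma}
\begin{proof}
We have $|v(j)|/\sigma\le\alpha/(150\sqrt a)\le\omega/150$. By \eqref{eq:gbounds}, $Y$ changes by a factor of at most $e^{4/150}\le7/6$ over such a distance. Taylor's formula and $a/\sigma^2=150^{-2}$ therefore give
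\begin{equation}\label{eq:taylor}
\Delta_v\Phi_0(x)\le\frac{7}{150^2}\sum_{j=1}^nv(j)^2\,Y\big(x(j)/\sigma\big).
\end{equation}

Put $\lambda=\tau/2$. We claim that
\begin{equation}\label{eq:mgf}
\E e^{\lambda Y(Z)}\le e^{1300\lambda}.
\end{equation}
If $\tau\ge1$, then $\omega=1$ and $a=\tau$, so $Y\le g$ and $\lambda\ge1/2$. Lemma~\ref{lem:tail} gives $\E e^{\lambda Y(Z)}\le e^{5\lambda}\,\E e^{\xi/2}=2e^{5\lambda}\le e^{7\lambda}$. If $\tau<1$, then $a=1$ and $\omega^2=\tau$, so $Y\le g^2$ and $\lambda Y\le g/2$. From $e^u\le1+ue^u$ and Lemma~\ref{lem:tail} we get
\[
\E e^{\lambda Y(Z)}\le1+\lambda\,\E\big[(5+\xi)^2e^{(5+\xi)/2}\big]=1+106e^{5/2}\lambda\le e^{1300\lambda}.
\]
This proves \eqref{eq:mgf}.

Let $\theta_j=v(j)^2/\alpha^2\in[0,1]$, so that $\lambda\theta_j=\frac k2v(j)^2$. By independence, Jensen's inequality, and \eqref{eq:mgf},
\[
\E\exp\Big(\frac k2\sum_jv(j)^2Y(Z_j)\Big)\le\prod_j\big(\E e^{\lambda Y(Z)}\big)^{\theta_j}\le e^{1300k/2}.
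\]
Hence $\sum_jv(j)^2Y(Z_j)\le1302$ except with probability $e^{-k}$. Since $7\cdot1302/150^2<1/2$, the lemma follows from \eqref{eq:taylor}.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}
The main step turns a statement of probability $1/2$ about $\nu$ into a guarantee for the entire run. We state it for a general convex set, since we will use it again in Section~\ref{sec:applications}.

\begin{lemma}\label{lem:boost}
Let $K\subseteq\R^n$ be closed, convex, and symmetric, with $\nu(K)\ge1/2$. Let $2\le p<\infty$ and $\beta>0$, and let $v_1,\dots,v_t$ satisfy \eqref{eq:input} and $\|v_i\|_p\le\beta$. Run Algorithm~\ref{algo:confine} with $\Phi=\Phi_0+D$, where $D$ is as in Lemma~\ref{lem:penalty}. Then with probability at least $1-\delta$,
\[
\dist_p(w_i,6K)\le12\beta\sqrt{pk}\qquad\text{for all }i\in[t].
\]
\end{lemma}
\begin{proof}
Let $\mu$ be the measure with density proportional to $e^{-\Phi}$. As $D$ vanishes on $K$, we have $\int e^{-D}\,d\nu\ge1/2$, and so
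\[
\frac{d\mu}{d\nu}\le2e^{-D}\le2.
\]
The first of these inequalities gives $\mu(D>k)\le2e^{-k}$. The second, with Lemmas~\ref{lem:penalty} and~\ref{lem:curvature}, gives
\[
\mu(\Delta_{v_i}\Phi>1)\le2\nu(\Delta_{v_i}\Phi_0>1/2)\le2e^{-k}.
\]
Every $x_i^r$ has law $\mu$ by Lemma~\ref{lem:stationary}. So, except with probability $6(2t+1)e^{-k}\le\delta$, no step is bad and $D(x_i^r)\le k$ for all $0\le i\le t$ and all $r$. On this event
\[
w_i=\sum_{r=1}^3(x_i^r-x_0^r),
\]
and each of the six points on the right lies within $\ell_p$-distance $2\beta\sqrt{pk}$ of $K$. Since $K$ is convex and symmetric, the claim follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
For $p=2+2\log(1/\alpha)$, the assumption \eqref{eq:input} gives $\|v_i\|_p^p\le\alpha^{p-2}$, and hence $\|v_i\|_p\le\alpha\cdot\alpha^{-2/p}\le e\alpha$. By Corollary~\ref{cor:cube}, Lemma~\ref{lem:boost} applies with $K=[-A,A]^n$ and $\beta=e\alpha$, and its potential is then \eqref{eq:potential}. With probability at least $1-\delta$ we obtain
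\[
\|w_i\|_\infty\le6A+12e\alpha\sqrt{pk}\qquad\text{for all }i\in[t].
\]
Since $a\ge(1+\tau)/2$, we have $A=O(1+\alpha\sqrt k\,\Lambda)$. This proves \eqref{eq:main}.

We turn to the running time. By \eqref{eq:gbounds}, $g(z)\ge2+2z^2$ on $\R$, and $g(z)\le2+75z^2$ on $[-\frac12,\frac12]$, where $g\le5$. As $a\ge1$, rejection sampling from the Gaussian density proportional to $e^{-2az^2}$ produces $Z$ in $O(1)$ expected trials. To sample from $\mu$, draw $x\sim\nu$ and accept it with probability $e^{-D(x)}$. This takes at most two trials on average, so initialization costs $O(n)$ in expectation. For each of the three walks we store
\[
\dist_p(x,K)^p=\sum_j\max(|x(j)|-A,0)^p.
\]
Computing $\Phi(x\pm v_i)-\Phi(x)$ and making the update then take time $O(1+\nnz(v_i))$.

Finally, suppose that $n>t^2$. Call coordinate $j$ \emph{active} at time $i$ if $\sum_{l\le i}|v_l(j)|>1$, and let $v_i'$ be $v_i$ with its inactive coordinates set to zero. This changes each coordinate of each signed partial sum by at most $1$. A coordinate which ever becomes active has $\sum_{l\le t}v_l(j)^2>1/t$ by Cauchy--Schwarz, so there are fewer than $t^2$ such coordinates. Numbering them in order of activation, we may regard $v_i'$ as a vector in $\R^{t^2}$. It satisfies \eqref{eq:input} and is a deterministic function of $v_1,\dots,v_i$, so we can run the algorithm on the $v_i'$ within the same time bound. We may thus assume that $\log n\le2k$. Then $\Lambda\le\log(2+2\alpha^{-2})=O(\log(2/\alpha))$, which proves \eqref{eq:dimfree}.
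\end{proof}

\section{Lower bounds}\label{sec:lower}

\subsection{An adaptive game}
In the next lemma the adversary sees each sign before choosing the next vector. Throughout this section $k$ denotes the number of rounds of the game.

\begin{lemma}\label{lem:game}
Let $m\ge2$ and $k\ge\log m$ be integers. An adaptive adversary can choose $u_1,\dots,u_k\in[-1,1]^m$ so that, whatever the signs, the sums $x_l=\eps_1u_1+\dots+\eps_lu_l$ satisfy
\[
\max_{l\le k}\|x_l\|_\infty\ge\tfrac17\sqrt{k\log m}.
\]
If $m\ge100$ and $k\le m$, it can do so with vectors in $\{-1,1\}^m$.
\end{lemma}
\begin{proof}
If $m=2$, always play a unit vector orthogonal to the current sum. Then $\|x_k\|_\infty\ge\sqrt{k/2}$.

Let $m\ge3$ and $\lambda=\sqrt{(\log m)/k}\le1$. For the current sum $x$, put $y(j)=e^{\lambda x(j)}$, $\Psi=\sum_jy(j)$, and $y^*=\max_jy(j)$. Initially $\Psi=m$. Since $e^z\ge1+z+z^2/3$ for $|z|\le1$, playing $u$ changes $\Psi$ to a value
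\begin{equation}\label{eq:growth}
\Psi'\ge\Psi-\lambda|\langle u,y\rangle|+\frac{\lambda^2}{3}\sum_ju(j)^2y(j).
\end{equation}
Go through the coordinates, leaving one of largest weight for last, and choose each $u(j)\in\{-1,1\}$ to oppose the partial sum of $\langle u,y\rangle$ formed so far. These partial sums never exceed $y^*$ in absolute value.

For the first claim, choose the last entry in $[-1,1]$ so that $\langle u,y\rangle=0$, and call the round \emph{regular} if $y^*\le\Psi/2$. For the second claim, choose the last entry by the same rule as the others, so that $|\langle u,y\rangle|\le y^*$, and call the round \emph{regular} if $y^*\le\lambda\Psi/6$. In both cases \eqref{eq:growth} shows that a regular round has
\[
\Psi'\ge(1+\lambda^2/6)\Psi\ge e^{\lambda^2/7}\Psi.
\]

If all rounds are regular, then at the end $\Psi\ge me^{\lambda^2k/7}$. Some coordinate is then at least $\lambda k/7=\frac17\sqrt{k\log m}$. Otherwise consider the first round that is not regular, at whose start $\Psi\ge m$. In the first case $y^*>m/2\ge m^{1/4}$. In the second case $y^*>\lambda m/6\ge\frac16\sqrt{m\log m}\ge m^{1/4}$, using $k\le m$ and $m\ge100$. Either way some coordinate is at least $(\log m)/(4\lambda)=\frac14\sqrt{k\log m}$.
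\end{proof}

\subsection{Proof of Theorem~\ref{thm:lower}}
We now remove the adaptivity.

\begin{lemma}\label{lem:guess}
Let $k\le t$. Suppose that a deterministic adaptive strategy using vectors from a set $U\ni0$ forces $\max_{l\le k}\|x_l\|_\infty\ge h$. Then for every online algorithm there is a fixed sequence $v_1,\dots,v_t\in U$ with
\[
\Pr\Big[\max_{i\le t}\|w_i\|_\infty<h/2\Big]\le\exp\big(-2^{-k}\lfloor t/k\rfloor\big).
\]
\end{lemma}
\begin{proof}
Form $\lfloor t/k\rfloor$ blocks of length $k$, and pad with zero vectors. For each block draw an independent uniform guess $\gamma\in\{-1,1\}^k$, and present the vectors which the strategy would play against the signs $\gamma$. Condition on the randomness of the algorithm and on the earlier blocks. The $l$-th sign chosen by the algorithm in the block is then a function of $\gamma_1,\dots,\gamma_{l-1}$. So exactly one value of $\gamma$ agrees with the algorithm on the whole block, and agreement has conditional probability $2^{-k}$.

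If a block which begins after time $i$ agrees, then $\|w_{i+l}-w_i\|_\infty\ge h$ for some $l\le k$. One of these two partial sums has norm at least $h/2$. No block agrees with probability $(1-2^{-k})^{\lfloor t/k\rfloor}$, and averaging over the guesses gives a fixed sequence.
\end{proof}

\begin{corollary}\label{cor:lower}
There is an absolute constant $t_0$ with the following property. If $m\ge2$ and $t\ge\max(m^2,t_0)$, then for every online algorithm some sequence of $t$ vectors in $[-1,1]^m$ causes discrepancy $\Omega(\sqrt{\log t\cdot\log m})$ with probability at least $1-\exp(-t^{1/3})$.
\end{corollary}
\begin{proof}
Apply Lemmas~\ref{lem:game} and~\ref{lem:guess} with $k=\lceil\frac12\log_2t\rceil\ge\log m$. For large $t$ we have $2^{-k}\lfloor t/k\rfloor\ge t^{1/3}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
Let $m=\max(2,\lfloor\alpha^{-2}\rfloor)$, so that $m\le\min(n,t)$. We first work in $[-1,1]^m$. Let $m'>m/2$ be the largest power of two not exceeding $m$. Every signed sum of the rows of a Hadamard matrix of order $m'$ has Euclidean norm $m'$, and hence $\ell_\infty$-norm at least $\sqrt{m'}$. Padding with zeros, we force discrepancy $\Omega(\sqrt m)$ with certainty.

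If $t<\max(m^2,t_0)$, then $\log t\cdot\log m=O(m)$. Otherwise Corollary~\ref{cor:lower} applies. Taking the better of the two sequences forces $\Omega(\sqrt m+\sqrt{\log t\cdot\log m})$ with the stated probability. Finally multiply all vectors by $\alpha/\sqrt2$ and embed them in $\R^n$. They satisfy \eqref{eq:input} because $m\le2\alpha^{-2}$. The theorem follows, since $\alpha\sqrt m=\Omega(1)$ and $\log m=\Omega(\log(2/\alpha))$.
\end{proof}

\section{Applications}\label{sec:applications}

\subsection{Bounded vectors.}
Dividing a vector in $[-1,1]^n$ by $\sqrt n$ gives \eqref{eq:input} with $\alpha=n^{-1/2}$. At this value of $\alpha$ the term $\Lambda$ is harmless.

\begin{proof}[Proof of Theorem~\ref{thm:cube}]
We have $\Lambda\le\log(2+\log n)=O(\sqrt{\log n})$. So Theorem~\ref{thm:main} gives discrepancy
\begin{equation}\label{eq:cubeupper}
O\big(\sqrt n+\sqrt{\log(t/\delta)\log n}\big)
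\end{equation}
with probability at least $1-\delta$. Theorem~\ref{thm:lower} gives the matching lower bound.

When $t$ is unknown, put $k_0=\max(n/\log n,\log(2/\delta))$ and $k_l=2^lk_0$. Divide time into epochs $l=0,1,\dots$ of lengths $\lceil e^{k_l}\rceil$. In epoch $l$, run a fresh copy of the algorithm with failure probability $e^{-k_l}$. These probabilities sum to at most $2e^{-k_0}\le\delta$. If no copy fails, then by \eqref{eq:cubeupper} the partial sums within epoch $l$ have norm $O(\sqrt{k_l\log n})$. Summing a geometric series gives $\|w_i\|_\infty=O(\sqrt{k_l\log n})$ for every time $i$ in epoch $l$. For such $i$ we have $k_l\le\max(k_0,2\log i)$, which completes the proof.
\end{proof}

\subsection{Sparse vectors and set systems.}
Dividing an $s$-sparse vector in $[-1,1]^n$ by $\sqrt s$ gives \eqref{eq:input} with $\alpha=s^{-1/2}$.

\begin{proof}[Proof of Theorem~\ref{thm:sparse}]
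Part (1) is \eqref{eq:dimfree}. Under the hypothesis of part (2) we have $\Lambda\le\log(2+e^{\sqrt{\log s}})=O(\sqrt{\log s})$, so the upper bound is \eqref{eq:main}. The lower bound follows from Theorem~\ref{thm:cube} applied to the first $s$ coordinates.

For part (3), let $k=\lceil(29B)^2s/\log s\rceil$. For large $s$ we have $\log s\le k\le s$ and $t\ge4^k$. Use the strategy of Lemma~\ref{lem:game} with vectors in $\{-1,1\}^s$. Replace each $u$ by the vector $v\in\{0,1\}^{2s}$ given by
\[
v(j)=\frac{1+u(j)}2,\qquad v(s+j)=\frac{1-u(j)}2\qquad(j\in[s]).
\]
This vector has exactly $s$ ones, and $u(j)=v(j)-v(s+j)$. So the new strategy forces norm at least $\frac1{14}\sqrt{k\log s}$. By Lemma~\ref{lem:guess}, every online algorithm has a fixed input on which its discrepancy is at least $\frac1{28}\sqrt{k\log s}>B\sqrt s$, except with probability $\exp(-2^{-k}\lfloor4^k/k\rfloor)<1/2$.
\end{proof}

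\subsection{Other norms.}
One may also measure the partial sums by $\max_{i\le t}\|w_i\|_q$. Replacing the cube in \eqref{eq:potential} by an $\ell_q$-ball again gives the optimal order.

\begin{theorem}\label{thm:lq}
For $t\ge n\ge2$ and $2\le q<\infty$, the optimal online $\ell_q$ discrepancy of $t$ vectors in $[-1,1]^n$ is
\[
\Theta\Big(n^{1/q}\big(\sqrt n+\sqrt{\log t\cdot\min(q,\log n)}\big)\Big).
\]
\end{theorem}
\begin{proof}
The upper bound with $\log n$ in place of the minimum follows from Theorem~\ref{thm:cube}. For the bound with $q$, divide the vectors by $\sqrt n$ and put $\alpha=n^{-1/2}$ and $\delta=1/3$ in \eqref{eq:params}. By \eqref{eq:position}, the inequality $\log y\le\sqrt y$, and Lemma~\ref{lem:tail},
\[
\big(\E|\sigma Z|^q\big)^{1/q}\le\sigma+75\sqrt\tau\,\big(\E(5+\xi)^{q/2}\big)^{1/q}=O\big(1+\alpha\sqrt{qk}\big).
\]
By Markov's inequality, a centered $\ell_q$-ball $K$ of radius $O(n^{1/q}(1+\alpha\sqrt{qk}))$ has $\nu(K)\ge1/2$. Lemma~\ref{lem:boost} with $p=q$ and $\beta=\alpha n^{1/q}$ now gives $\|w_i\|_q=O(n^{1/q}(1+\alpha\sqrt{qk}))$ for all $i$. Multiplying by $\sqrt n$ gives the upper bound.

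The Hadamard sequence from the proof of Theorem~\ref{thm:lower} forces Euclidean norm $\Omega(n)$, and hence $\ell_q$-norm $\Omega(n^{1/q}\sqrt n)$. Let $m=\min(n,\lfloor e^q\rfloor)$, so that $\log m=\Theta(\min(q,\log n))$. If $t<\max(m^2,t_0)$, then $\log t\cdot\log m=O(n)$ and we are done. Otherwise apply Corollary~\ref{cor:lower} in dimension $m$, repeating each coordinate $\lfloor n/m\rfloor$ times. This forces $\ell_q$-norm $\Omega(\lfloor n/m\rfloor^{1/q}\sqrt{\log t\cdot\log m})$. Since $\lfloor n/m\rfloor^{1/q}\ge n^{1/q}/(e\sqrt2)$, the lower bound follows.
\end{proof}

\end{document}
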